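\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand\R{\mathbb R}
\newcommand\M{\mathrm M}
\newcommand\B{\mathcal B}
\newcommand\T{\mathcal T}
\newcommand\Hm{\mathcal H}
\newcommand\ex{\mathfrak e}
\newcommand\ind[1]{1_{#1}}
\newcommand\intd{\mathop{}\!\mathrm d}
\DeclareMathOperator\var{var}
\DeclareMathOperator\Per{Per}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\arsinh{arsinh}

\begin{document}

\title{The best constant for the variation of the\\ uncentered maximal characteristic function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all sufficiently large $d$ we find the smallest constant in the bound
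$\var\M\ind E\le C_d\var\ind E$ for the uncentered Hardy--Littlewood maximal operator on $\R^d$.
Balls are extremal, no other set is, and the constant is of order $\sqrt d\,2^d$.
The comparison with the ball holds for each superlevel set separately, and for the local maximal
operator of every open set. For every $d\ge3$ we prove the bound with $C_d=d\,2^{d-1}$.
\end{abstract}

\begingroup
\renewcommand\thefootnote{}\footnotetext{2020 \textit{Mathematics Subject Classification.} 42B25, 26B30, 49Q20.\\
\textit{Key words and phrases.} Maximal function, variation, best constant, isoperimetric inequality.}
\endgroup

\section*{Introduction}

For an open set $\Omega\subset\R^d$ and a measurable function $f\ge0$ put
\[
\M_\Omega f(x)=\sup_{x\in B\subset\Omega}\frac1{|B|}\int_Bf,
\]
where $B$ runs through open Euclidean balls. Then $\M=\M_{\R^d}$ is the uncentered
Hardy--Littlewood maximal operator.

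Kinnunen \cite{Ki} showed that maximal functions obey an $L^p$ gradient bound for $p>1$, and
Haj\l asz and Onninen \cite{HO} asked what happens at $p=1$. On the line Tanaka \cite{Ta} proved
the endpoint bound for $\M$, and Aldaz and P\'erez L\'azaro \cite{AP} found its best constant,
which is $1$. In higher dimensions Luiro \cite{Lu} treated radial functions, and Weigt \cite{W1}
proved
\begin{equation}\label{eq_goal}\tag{$*$}
\var_\Omega\M_\Omega\ind E\le C_d\var_\Omega\ind E
\end{equation}
with an unspecified constant. More precisely, he bounded the perimeter of
$\{\M_\Omega\ind E>\lambda\}$ by $C_d\lambda^{-(d-1)/d}$ times that of $E$; a shorter way to this
rate is in \cite{W3}. Endpoint bounds for general functions were later obtained for uncentered
cubes by Weigt \cite{W2}, for centered disks in a preprint of OpenAI \cite{OA}, and for centered
balls in all dimensions by Long \cite{Lo}. None of these works determines a best constant in
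dimension $d\ge2$. The closest result about constants that we know is due to Carneiro and Weigt
\cite{CW}. They show that for the \emph{centered} operator and \emph{radial} characteristic
functions the best constant has order $\sqrt d\log d$.

In this paper we determine the best constant in \eqref{eq_goal} exactly, for arbitrary sets $E$ and
all dimensions above an absolute threshold $d_0$. It is
\[
C_d^*=\frac{\var\M\ind{B(0,1)}}{\var\ind{B(0,1)}},
\]
which is comparable to $\sqrt d\,2^d$. In $\R^d$ only balls attain it. For every $d\ge3$ we also
show that the best constant in Weigt's level set estimate is $2^{d-1}$. We have not computed $d_0$.
We do not decide whether balls are extremal for $2\le d<d_0$, nor whether $C_d^*$ is admissible
for all functions of bounded variation.

From \cite{W1} we take the reduction to finite unions of balls through the coarea formula. After
that no covering lemma is used. The part of the boundary of such a union that is visible from a
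point has solid angle at most that of the full sphere. This is an integral geometric count in the
tradition of Cauchy and Crofton, and it reduces \eqref{eq_goal} to a weighted isoperimetric problem
inside a single ball. We choose the weight so that balls solve this problem. To prove that they do,
we match the slices of $E$ with those of a ball and use a calibration. The matching is modelled on
Knothe's rearrangement \cite{Kn} and its use in Gromov's proof of the isoperimetric inequality
\cite{MS}, with density in place of volume.

\section{Preliminaries and main result}\label{sec_pre}

Throughout, $d\ge3$ and
\[
n=d-1 .
\]
We write $|E|$ for Lebesgue measure, $\Hm^k$ for Hausdorff measure, and $\omega_k$ for the volume
of the unit ball of $\R^k$. The \emph{density} of $E$ in a ball $B$ is $|E\cap B|/|B|$. By
$E^{(0)}$ we denote the set of points at which $E$ has Lebesgue density zero. The symbols
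$\partial_*E$, $\partial^*E$ and $\nu_E$ stand for the measure theoretic boundary, the reduced
boundary and the outer normal. For measurable $E$ and open $\Omega$ we have
\[
\Per(E,\Omega):=\var_\Omega\ind E=\Hm^n(\partial_*E\cap\Omega),
\]
and we abbreviate $\Per(E)=\Per(E,\R^d)$. We use the lower semicontinuity of the perimeter under
local $L^1$ convergence, the Gauss--Green theorem, and the coarea formula
$\var_\Omega f=\int\Per(\{f>\lambda\},\Omega)\intd\lambda$. We also use the isoperimetric inequality
$\Per(E)\ge d\omega_d^{1/d}|E|^{n/d}$ for $0<|E|<\infty$, in which equality holds only for balls.
See \cite{EG,Ma} for all of this. On a sphere, caps have the least perimeter among sets of given
area \cite{BZ}.

For $R>1$ let $\Lambda(R)$ be the value of $\M\ind{B(0,1)}$ on $\partial B(0,R)$.

\begin{lem}\label{lem_Lambda}
$\Lambda(R)$ is the largest density of $B(0,1)$ in the balls $B((R-r)e_1,r)$ with
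$R-1\le2r\le R+1$. The function $\Lambda$ is a decreasing bijection from $(1,\infty)$ to $(0,1)$,
and $\Lambda(R)\ge(2/(R+1))^d$.
\end{lem}

\begin{proof}
The measure of $B(0,1)\cap B(z,r)$ is nonincreasing in $|z|$, and strictly decreasing while the two
spheres cross. Balls through $Re_1$ with $2r<R-1$ miss $B(0,1)$. Those with $2r>R+1$ give less than
$(2/(R+1))^d$, which is the value for $2r=R+1$. This proves the first claim, the continuity of
$\Lambda$, and $(2/(R+1))^d\le\Lambda(R)\le(2/(R-1))^d$. Let $1<R'<R$ and let $r$ be optimal for
$R$. If $2r\le R'+1$, moving the center to $(R'-r)e_1$ strictly increases the density. Otherwise
$\Lambda(R)\le r^{-d}<\Lambda(R')$.
\end{proof}

Denote the inverse function by $\lambda\mapsto R_\lambda$. Thus
$\{\M\ind{B(0,1)}>\lambda\}=B(0,R_\lambda)$ and
\[
C_d^*=\int_0^1R_\lambda^{d-1}\intd\lambda .
\]
The following two theorems are our main results.

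\begin{theo}\label{theo_sharp}
There is an absolute constant $d_0$ such that for all $d\ge d_0$, all open $\Omega\subset\R^d$ and
all measurable $E\subset\R^d$,
\[
\var_\Omega\M_\Omega\ind E\le C_d^*\Per(E,\Omega).
\]
If $\Omega=\R^d$ and $0<\Per(E)<\infty$, then equality holds if and only if $E$ is a ball up to a
null set. The quotient $C_d^*/(\sqrt d\,2^d)$ lies between two positive absolute constants.
\end{theo}

\begin{theo}\label{theo_all}
For all $d\ge3$, all open $\Omega\subset\R^d$ and all measurable $E\subset\R^d$,
\[
\var_\Omega\M_\Omega\ind E\le d\,2^{d-1}\Per(E,\Omega).
\]
\end{theo}

Both follow from estimates for a single level. In the next two propositions $\Omega$ is open, $E$
is measurable, $\lambda\in(0,1)$, and $\B$ is any set of open balls $B\subset\Omega$ in which $E$
has density greater than $\lambda$.

\begin{pro}\label{pro_sharp}
If $d\ge d_0$, then $\Per(E\cup\bigcup\B,\Omega)\le R_\lambda^{d-1}\Per(E,\Omega)$.
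\end{pro}

\begin{pro}\label{pro_all}
If $d\ge3$, then $\Per(E\cup\bigcup\B,\Omega)\le2^{d-1}\lambda^{-\frac{d-1}d}\Per(E,\Omega)$.
\end{pro}

Taking a ball for $E$ shows that Proposition~\ref{pro_sharp} is sharp for every $\lambda$. Since
$R_\lambda\ge2\lambda^{-1/d}-1$, it also shows that the factor $2^{d-1}$ in
Proposition~\ref{pro_all} cannot be lowered.

\begin{proof}[Proof of Theorems~\ref{theo_sharp} and \ref{theo_all}]
Let $\B$ consist of all balls in $\Omega$ in which $E$ has density greater than $\lambda$. Then
$\bigcup\B=\{\M_\Omega\ind E>\lambda\}$, and this set contains almost every point of $E\cap\Omega$.
Integrating the two propositions over $\lambda\in(0,1)$ gives the two inequalities. Balls give
equality in Theorem~\ref{theo_sharp} by the definition of $C_d^*$. The remaining two claims are
Propositions~\ref{pro_unique} and \ref{pro_size}.
\end{proof}

Section~\ref{sec_tools} reduces both propositions to an inequality in one ball.
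Proposition~\ref{pro_all} is proved in Section~\ref{sec_all}, and Proposition~\ref{pro_sharp} in
Sections~\ref{sec_weight} and \ref{sec_sphere}.

\section{Tools for both estimates}\label{sec_tools}

Let $B$ be a ball and $x\in\partial B$. For $y\ne x$ set
\[
\theta=\frac{x-y}{|x-y|},\qquad k=\frac{(x-y)\cdot\nu_B(x)}{|x-y|^d}.
\]
For $y\in B$ we have $k>0$, and $k$ is the Jacobian at $x$ of the radial projection
$x\mapsto\theta$ from $\partial B$ to the unit sphere. For a continuous function
$w:[-1,1]\to[0,\infty)$, not identically zero, define
\[
J_w(E,B,x)=\int_{\partial^*E\cap B}w(\theta\cdot\nu_E)\,k\intd\Hm^n(y),
\qquad
\|w\|=\int_{\partial B(0,1)}w(\theta\cdot e_1)\intd\Hm^n(\theta).
\]
We call $(E,B,x)$ \emph{$\lambda$-admissible} if $\Per(E,B)<\infty$, the density of $E$ in $B$
exceeds $\lambda$, and $x\in\partial B\cap E^{(0)}$.

\begin{lem}\label{lem_visible}
Let $\Gamma\ge1$, and assume $J_w\ge\|w\|/\Gamma$ for all $\lambda$-admissible triples. Then for
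$\Omega,E,\B$ as in Propositions~\ref{pro_sharp} and \ref{pro_all} we have
$\Per(E\cup\bigcup\B,\Omega)\le\Gamma\Per(E,\Omega)$.
\end{lem}

\begin{proof}
Assume $\Per(E,\Omega)<\infty$. By the Lindel\"of property and lower semicontinuity we may take
$\B$ finite. Put $U=\bigcup\B$, and for $x\in\partial U$ let $B_x$ be the first ball of $\B$ with
$x\in\partial B_x$.

Fix $y$. If $y\in B_x$, then the segment $[y,x)$ lies in the open set $U$, so it contains no point
of $\partial U$. Hence $x\mapsto\theta$ is injective on $\{x\in\partial U:y\in B_x\}$. By the area
formula, every unit vector $\nu$ satisfies
\[
\int_{\partial U}\ind{B_x}(y)\,w(\theta\cdot\nu)\,k\intd\Hm^n(x)\le\|w\|.
\]
Take $\nu=\nu_E(y)$ and integrate over $y\in\partial^*E\cap U$. By Fubini's theorem and the
assumption,
\[
\Hm^n(\partial U\cap E^{(0)})\le\Gamma\,\Hm^n(\partial_*E\cap U).
\]
It remains to note that $\partial_*(E\cup U)\subset(\partial U\cap E^{(0)})\cup(\partial_*E\setminus U)$.
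\end{proof}

The functional $J_w$ is invariant under similarities. So we may, and until the end of
Section~\ref{sec_sphere} will, assume
\[
x=0,\qquad B=B(e_1/2,1/2).
\]
For $y$ with $y_1>0$ let $\varphi\in[0,\pi/2)$ be the angle between $y$ and $e_1$, and let
$\rho=|y|/\cos\varphi$. Then $y\in\rho S$, where $S=\partial B\setminus\{0\}$, and
\begin{equation}\label{eq_coord}
\theta=-\frac y{|y|},\qquad k=\rho^{-n}\cos^{1-n}\varphi,\qquad
|\nabla\rho|=\cos^{-2}\varphi,\qquad\theta\cdot\nabla\rho=-\frac1{\cos\varphi}.
\end{equation}
The field $\chi(\varphi)k\theta$ is divergence free for every smooth $\chi$.

On $S$ the angle $\varphi$ is the geodesic distance from $e_1$. The unit tangent vector $e_\varphi$
in the direction of increasing $\varphi$ satisfies $\theta\cdot e_\varphi=\sin\varphi$. We use three
measures on $S$,
\[
\intd\sigma=\frac{\intd\Hm^n}{n\omega_n},\qquad
\intd m=\cos^2\varphi\intd\sigma,\qquad
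\intd\mu=\cos^{2-n}\varphi\intd\sigma .
\]
Let $S(\varphi)$ be the cap of radius $\varphi$ about $e_1$, and write $m(\varphi)$ and
$\mu(\varphi)$ for its measures. With $\varsigma=\sin\varphi\cos\varphi$, the boundary of this cap
has $\Hm^{n-1}$-measure $n\omega_n\varsigma^{n-1}$, and
\[
\mu(\varphi)=\frac{\sin^n\varphi}n,\qquad\intd m=\cos^n\varphi\intd\mu .
\]
The \emph{slices} of $E$ are the sets $F_\rho=\{y\in S:\rho y\in E\}$. By \eqref{eq_coord} the
density of $E$ in $\rho B$ equals $u(\rho)/m(S)$, where
\begin{equation}\label{eq_u}
u(\rho)=\frac d{\rho^d}\int_0^\rho m(F_r)\,r^n\intd r,
\qquad\text{so that}\qquad
\rho u'(\rho)=d\,\bigl(m(F_\rho)-u(\rho)\bigr)\quad\text{a.e.}
\end{equation}

We need Vol'pert's slicing theorem, see \cite[Theorem~2.4]{BCF}. In the coordinates
$(0,1)\times S$ it reads as follows.

\begin{lem}\label{lem_volpert}
Let $\Per(E,B)<\infty$. For almost every $\rho\in(0,1)$ the slice $F_\rho$ has locally finite
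perimeter in $S$, and $\rho\,\partial^*F_\rho=\partial^*E\cap\rho S$ up to an $\Hm^{n-1}$-null set.
At $\Hm^{n-1}$-almost every point of this set, the component of $\nu_E$ tangent to $\rho S$ is a
positive multiple of $\nu_{F_\rho}$.
\end{lem}

\section{The bound in every dimension $d\ge3$}\label{sec_all}

The simplest useful weight is $w(s)=1+s$. It already gives the right answer as $\lambda\to0$.

\begin{proof}[Proof of Proposition~\ref{pro_all}]
We have $\|w\|=d\omega_d$. Let $(E,B,0)$ be $\lambda$-admissible. The set $E\cap B$ has finite
perimeter. Its reduced boundary consists of $\partial^*E\cap B$ and a set $F\subset\partial B$ on
which its normal is $\nu_B$. Let $\chi(y)=\min\{1,(|y|/\varepsilon-1)_+\}$. The Gauss--Green
theorem gives
\[
\int_{\partial^*E\cap B}\chi k\,\theta\cdot\nu_E\intd\Hm^n
=\int_F\chi k\cos\varphi\intd\Hm^n+\int_{E\cap B}k\,\theta\cdot\nabla\chi .
\]
The last term is at most $\varepsilon^{-d}|E\cap B(0,2\varepsilon)|$ in absolute value, so it tends
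to zero with $\varepsilon$. Since $n\ge2$, by \eqref{eq_coord} we have $k\ge1$ in $B$ and
$k\cos\varphi\ge1$ on $S$. Using $w\ge\chi w$ and letting $\varepsilon\to0$ we find
\[
J_w(E,B,0)\ge\Per(E\cap B)\ge d\omega_d^{1/d}(\lambda\omega_d2^{-d})^{n/d}=2^{-n}\lambda^{n/d}\|w\| .
\]
Now apply Lemma~\ref{lem_visible}.
\end{proof}

\section{The optimal weight}\label{sec_weight}

Fix $\lambda\in(0,1)$ and $R=R_\lambda$. In this section we construct a weight for which the model
ball $E_0=B(Re_1,1)$ is to minimize $J_w$. We then derive Proposition~\ref{pro_sharp} from an
inequality for a single slice, Proposition~\ref{pro_slice}.

\subsection{The slices of the model ball}

We parametrize the spheres $\rho S$ that meet $E_0$ by $X=R-\rho\in[-1,1]$. A dot denotes the
derivative with respect to $\rho$, that is $-\mathrm d/\mathrm dX$. Inserting
$|y|=\rho\cos\varphi$ in $|y-Re_1|<1$ shows that the slice of $E_0$ is the cap $S(\psi)$ with
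\begin{equation}\label{eq_psi}
\cos^2\psi=\frac{R^2-1}{R^2-X^2},\qquad\tan^2\psi=\frac{1-X^2}{R^2-1}.
\end{equation}
On $\partial E_0\cap\rho S$ the normal $y-Re_1$ is
\begin{equation}\label{eq_normal}
\nu_{E_0}=X\cos\psi\;\theta+R\sin\psi\;\theta^\perp,
\end{equation}
where the unit vector $\theta^\perp\perp\theta$ is defined by
$e_\varphi=\sin\varphi\,\theta+\cos\varphi\,\theta^\perp$.

Let $u_0$ be the function \eqref{eq_u} for $E_0$. We regard it and the following quantities as
functions of $X$:
\begin{gather*}
m_0=m(\psi),\qquad\mu_0=\mu(\psi),\qquad\Delta=m_0-u_0,\\
G=\rho^d\Delta,\qquad G_1=\rho^d\mu_0\cos^{n+2}\psi,\qquad\eta=G/G_1 .
\end{gather*}
Differentiating with the help of \eqref{eq_u} and \eqref{eq_psi} gives
\begin{equation}\label{eq_ode}
\frac{\dot\mu_0}{\mu_0}=\frac{nX\cos^2\psi}{1-X^2},\qquad
\dot G=\rho^d\dot m_0=\frac{nX}{1-X^2}G_1,\qquad
\frac{\dot G_1}{G_1}=\frac d{R+X}+\frac{nX}{1-X^2}.
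\end{equation}
As $\rho$ grows from $R-1$ to $R+1$, the function $G$ starts at zero, increases until $X=0$, and
then decreases to a negative value. So it has a unique zero $X_*\in(-1,0)$. By \eqref{eq_u}, $u_0$
increases strictly with $\rho$ until $X=X_*$ and decreases afterwards. Lemma~\ref{lem_Lambda} yields
\begin{equation}\label{eq_lambda}
\lambda\,m(S)=u_0(X_*)=m_0(X_*).
\end{equation}
From here until the end of Section~\ref{sec_sphere} we assume $n\ge100$.

\begin{lem}\label{lem_eta}
For $X\in(X_*,1)$ we have $0<\eta\le\min\{1,1+10X/R\}$, and in particular $X/R>-1/10$. Moreover
$1-\eta=O(1-X)$ as $X\to1$.
\end{lem}

\begin{proof}
The function $G_1-G$ vanishes at $X=1$, and its derivative in $\rho$ is $d\,G_1/(R+X)$. This gives
$\eta\le1$. It also gives the last claim, because $G_1$ increases with $\rho$ while $X>0$. Now let
$\max\{X_*,-R/10\}\le X\le0$ and $f=1+10X/R\in[0,1]$. By \eqref{eq_ode},
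\[
\frac1{G_1}\frac{\mathrm d}{\mathrm d\rho}(fG_1-G)
=-\frac{10}R+\frac{fd}{R+X}+\frac{(1-f)n|X|}{1-X^2}
\ge-\frac{10}R+\frac nR\Bigl(f+\frac{(1-f)^2}{10}\Bigr)\ge0 .
\]
So $\eta\le f$ on this interval. As $\eta>0$ for $X>X_*$, this forces $X_*\ge-R/10$.
\end{proof}

\subsection{Construction of the weight}

On $[X_*,1]$ define $A=G/\mu_0\ge0$, and define $p$ by
\[
p(X_*)=0,\qquad\dot p=-\frac{nA}{1-X^2}\Bigl(\frac1\eta-\cos^2\psi\Bigr).
\]
Then $\dot p<0$ for $X_*<X<1$, and $\dot A=-X\dot p$ by \eqref{eq_ode}. Since
$A/\eta=\rho^d\cos^{n+2}\psi$, Lemma~\ref{lem_eta} shows that $\dot p$ is bounded. So $A$ and $p$
are Lipschitz on $[X_*,1]$. Our weight is
\[
w(s)=\max_{X_*\le X\le1}\bigl(A(X)N(s)+p(X)s\bigr),\qquad N(s)=\sqrt{1-(1-s^2)/R^2}.
\]
The choice $X=X_*$ shows $w\ge0$, and the choice $X=1$ shows $w(1)>0$. The derivative in $\rho$ of
the maximized expression is $-\dot p\,(XN(s)-s)$. So the maximum is attained at
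$X=\max\{s/N(s),X_*\}$. By \eqref{eq_psi} we have $N(X\cos\psi)=\cos\psi$, and therefore
\begin{equation}\label{eq_wmodel}
w(X\cos\psi)=(A+pX)\cos\psi\quad\text{for }X\ge X_*,\qquad
w(X\cos\psi)=0\quad\text{for }X\le X_* .
\end{equation}

For a unit vector $\theta$ consider the compact convex set
\[
W_\theta=\{V\in\R^d:V\cdot\nu\le w(\theta\cdot\nu)\text{ for all unit vectors }\nu\}.
\]
It contains $0$. For each $X\in[X_*,1]$ it also contains the ellipsoid with support function
$AN(\theta\cdot\nu)+p\,\theta\cdot\nu$, which is
\begin{equation}\label{eq_ellipsoid}
\Bigl\{V_1\theta+V_2:\ V_2\perp\theta,\ (V_1-p)^2+\frac{|V_2|^2}{1-R^{-2}}\le A^2\Bigr\}.
\end{equation}
Put
\[
\beta=A\Bigl(R-\frac1R\Bigr)\tan\psi,\qquad
g=p+AX-\beta\tan\psi=p+A\Bigl(X-\frac{1-X^2}R\Bigr).
\]
At the points of $\partial E_0\cap\rho S$ let
\begin{equation}\label{eq_V0}
V_0=(p+AX)\theta+\beta\theta^\perp=g\theta+\frac\beta{\cos\psi}e_\varphi .
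\end{equation}
By \eqref{eq_psi}, \eqref{eq_normal} and \eqref{eq_wmodel}, the vector $V_0$ belongs to
\eqref{eq_ellipsoid} and satisfies $V_0\cdot\nu_{E_0}=w(\theta\cdot\nu_{E_0})$. From
$\dot A=-X\dot p$ and Lemma~\ref{lem_eta} we get
\begin{equation}\label{eq_gdot}
\dot g=-\frac AR\Bigl[n(R+X)\Bigl(\frac1\eta-\cos^2\psi\Bigr)+R+2X\Bigr]\le0 .
\end{equation}
Hence $0=g(X_*)\le g\le g(1)=p(1)+A(1)$, and so $g\theta\in W_\theta$ for every $X\in[X_*,1]$.

At each point of $S$ define
\[
\T_X=\{T\text{ tangent to }S:\ g(X)\theta+T\in W_\theta\}.
\]
This set is convex and contains $0$. For $F\subset S$ of locally finite perimeter put
\[
\Pi_X(F)=\frac1{n\omega_n}\int_{\partial^*F}\cos^{3-n}\varphi\ \max_{T\in\T_X}T\cdot\nu_F\intd\Hm^{n-1}\ \ge0 .
\]
For $X\in(X_*,1)$ we further set
\begin{equation}\label{eq_K}
\begin{gathered}
\Pi_0=\beta\cos\psi\sin^{n-1}\psi=nA\mu_0\Bigl(R-\frac1R\Bigr),\qquad\tau=\frac X{R+X},\\
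K=-\frac{\rho\dot g\mu_0}{\Pi_0}=\frac1{\eta\cos^2\psi}-1+\frac{1+\tau}{n\cos^2\psi}.
\end{gathered}
\end{equation}
The last equality follows from \eqref{eq_gdot} and \eqref{eq_psi}.

\begin{pro}\label{pro_slice}
There is an absolute constant $d_0$ such that the following holds for $d\ge d_0$, $R>1$ and
$X\in(X_*,1)$. For $F\subset S$ of locally finite perimeter put
\[
a=\frac{m(F)-u_0}\Delta,\qquad b=1-K\Bigl(\frac{\mu(F)}{\mu_0}-1\Bigr),\qquad z=\frac{\Pi_X(F)}{\Pi_0}.
\]
If $a>0$, then $z\ge ab$.
\end{pro}

\subsection{Matching the slices}

\begin{proof}[Proof of Proposition~\ref{pro_sharp}]
Let $(E,B,0)$ be $\lambda$-admissible. Then $u(\rho)\to0$ as $\rho\to0$, and $u(1)>u_0(X_*)$ by
\eqref{eq_lambda}. For $\rho\in(0,1)$ define $X(\rho)\in[X_*,1]$ by
\[
u_0(X(\rho))=\min\Bigl\{\sup_{r\le\rho}u(r),\ u_0(X_*)\Bigr\},
\]
and put $\tilde\rho=R-X(\rho)$ and $\tilde g(\rho)=g(X(\rho))$. The right side is nondecreasing and
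locally Lipschitz. The inverse of $u_0$ is monotone, continuous, and $C^1$ in the interior of its
domain. So $\tilde\rho$ is nondecreasing and locally absolutely continuous, and it runs from $R-1$
to $R-X_*$. The function $\tilde g$ is bounded, nonincreasing and locally absolutely continuous,
and it vanishes near $\rho=1$.

We first claim that
\begin{equation}\label{eq_sliced}
\frac{J_w(E,B,0)}{n\omega_n}\ge\int_0^1\Bigl(-\tilde g'(\rho)\mu(F_\rho)+\frac{\Pi_{X(\rho)}(F_\rho)}\rho\Bigr)\intd\rho .
\end{equation}
Let $\chi=\chi_1(\varphi)\chi_2(\rho)$, where $0\le\chi_1\le1$ is a smooth cutoff vanishing near
$\pi/2$ and $\chi_2=\min\{1,(\rho/\varepsilon-1)_+\}$. On $\partial^*E\cap B$ we have
\[
w(\theta\cdot\nu_E)\ge\chi\tilde g\,\theta\cdot\nu_E+\chi\max_{T\in\T_{X(\rho)}}T\cdot\nu_E .
\]
Multiply by $k/(n\omega_n)$ and integrate. By the Gauss--Green theorem and \eqref{eq_coord}, the
first term gives
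\[
-\int_0^1(\chi_2\tilde g)'(\rho)\int_{F_\rho}\chi_1\intd\mu\intd\rho .
\]
(To justify this, approximate $\chi_2\tilde g$ in $W^{1,1}$ by smooth functions with compact
support in $(0,1)$.) Let $\chi_1\uparrow1$ and then $\varepsilon\to0$. The contribution of
$\chi_2'$ is at most a constant times the mean of $\mu(F_\rho)$ over $[\varepsilon,2\varepsilon]$.
This tends to zero, because the mean of $m(F_\rho)$ does and $\mu$ is finite and absolutely
continuous with respect to $m$. The second term is nonnegative, so monotone convergence removes
$\chi$ from it. The gradient of $\rho$ along $\partial^*E$ has length $\cos^{-2}\varphi$ times the
length of the component of $\nu_E$ tangent to $\rho S$. So the coarea formula on $\partial^*E$ and
Lemma~\ref{lem_volpert} turn the second term into $\int\Pi_{X(\rho)}(F_\rho)\intd\rho/\rho$. This
proves \eqref{eq_sliced}.

The integrand in \eqref{eq_sliced} is nonnegative. For almost every $\rho$ with $\tilde\rho'>0$ we
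have $X(\rho)\in(X_*,1)$, and the functions $u$ and $u_0(X(\cdot))$ agree at $\rho$ together with
their derivatives. Applying \eqref{eq_u} to $E$ and to $E_0$ then gives
$\rho\tilde\rho'/\tilde\rho=a$, where $a$ is formed with $F=F_\rho$ and $X=X(\rho)$. By
\eqref{eq_K} and Proposition~\ref{pro_slice}, the integrand at such $\rho$ is
\[
\frac{\tilde\rho'}{\tilde\rho}\,\Pi_0\Bigl(K\frac{\mu(F_\rho)}{\mu_0}+\frac za\Bigr)
\ge\frac{\tilde\rho'}{\tilde\rho}\,\Pi_0\,(K+1).
\]
A change of variables yields
\[
J_w(E,B,0)\ge J_0:=n\omega_n\int_{X_*}^1\frac{(K+1)\Pi_0}{R-X}\intd X .
\]

It remains to evaluate $J_0$. On $\partial E_0$ the function $w(\theta\cdot\nu_{E_0})$ equals
$V_0\cdot\nu_{E_0}$ where $X\ge X_*$, and it vanishes elsewhere. Split $V_0$ as on the right of
\eqref{eq_V0} and treat the two parts as above. They contribute $-\dot g\mu_0=K\Pi_0/\rho$ and
$\Pi_0/\rho$, so that
\[
\int_{\partial E_0}w(\theta\cdot\nu_{E_0})\,k\intd\Hm^n=J_0 .
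\]
After a rigid motion this says that $\int_{\partial B(0,1)}w(\theta\cdot y)\,k\intd\Hm^n(y)=J_0$
for every $x\in\partial B(0,R)$, where $k$ is formed with the ball $B(0,R)$. Integrate over $x$.
For each $y$ the radial projection maps $\partial B(0,R)$ bijectively to the unit sphere. Hence
$R^nJ_0=\|w\|$, and Lemma~\ref{lem_visible} applies with $\Gamma=R^n$.
\end{proof}

\section{The inequality on one sphere}\label{sec_sphere}

Here we prove Proposition~\ref{pro_slice}. The letter $C$ denotes absolute constants, and ``$n$
large'' means that $n$ exceeds an absolute constant. In particular nothing depends on $R$, $X$ or
$F$. Since $z\ge0$, it is enough to treat sets with $a>0$ and $b>0$. Write
\[
t=\sin\varphi,\qquad t_0=\sin\psi,\qquad\alpha=\cos^2\psi-\frac{1+\tau}n,\qquad
\kappa=K\eta\cos^2\psi=1-\eta\alpha .
\]
By Lemma~\ref{lem_eta} we have $|\tau|\le1/2$ and $\eta\le1$. Hence
\begin{equation}\label{eq_kappa}
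\frac1{2n}\le\kappa\le2,\qquad K\ge\kappa,\qquad\frac1{\eta\cos^2\psi}\le1+K .
\end{equation}
Since $\Delta=\eta\mu_0\cos^{n+2}\psi$, every set $F$ satisfies
\begin{equation}\label{eq_excess}
\ex:=1-\kappa(a-1)-b
=\frac K{\mu_0}\int_S(\ind F-\ind{S(\psi)})\Bigl(1-\frac{\cos^n\varphi}{\cos^n\psi}\Bigr)\intd\mu\ \ge0 ,
\end{equation}
and the integrand is nonnegative.

Put $L(F)=(a+\kappa b)/(1+\kappa)$. Let $L(\varphi)$ and $Z(\varphi)$ be the values of $L$ and $z$
for the cap $F=S(\varphi)$. Then $L(\psi)=1$, and $L(\varphi)$ is a concave function of
$\mu(\varphi)$. The next lemma gives a criterion that involves only caps.

\begin{lem}\label{lem_radial}
If $Z(\varphi)\ge L(\varphi)$ for all $\varphi\in(0,\pi/2)$, then $z\ge ab$ for all $F$ with $a,b>0$.
\end{lem}

\begin{proof}
As $W_\theta$ is bounded, $Z$ tends to zero at both ends of the interval. So $L(0)\le0$ and
$L(\pi/2)\le0$. Let $0<\varepsilon<1$. By concavity, $\{L>\varepsilon\}$ is an interval
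$(\varphi_-,\varphi_+)$ compactly contained in $(0,\pi/2)$, and $L$ increases to its left and
decreases to its right.

By convexity and symmetry, the maximum of $T\cdot e_\varphi$ on $\T_X$ is attained at a multiple of
$e_\varphi$. Since $0\in\T_X$ and $L\le Z$, the Lipschitz field
$\Pi_0(L(\varphi)-\varepsilon)_+\varsigma^{1-n}e_\varphi$ therefore takes values in
$\cos^{3-n}\varphi\;\T_X$. The Gauss--Green theorem on $S$ gives
\[
z\ge\int_{F\cap\{\varphi_-<\varphi<\varphi_+\}}L'\varsigma^{1-n}\intd\sigma
\ge\int_FL'\varsigma^{1-n}\intd\sigma-(\varepsilon-L(0))=L(F)-\varepsilon .
\]
Thus $z\ge L(F)$. Finally, $\kappa a+b\le1+\kappa$ by \eqref{eq_excess}, and so
\[
L(F)\ge\frac{(a+\kappa b)(\kappa a+b)}{(1+\kappa)^2}=ab+\frac{\kappa(a-b)^2}{(1+\kappa)^2}\ge ab .\qedhere
\]
\end{proof}

\subsection{Wide caps}

\begin{proof}[Proof of Proposition~\ref{pro_slice} for $t_0\ge1/10$]
We verify the criterion of Lemma~\ref{lem_radial}. Let $q=t_0^2\in[1/100,1]$. Introduce
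$h\in\R$ by $\tan\varphi=e^{h/n}\tan\psi$, and put
\[
\gamma=\frac{\cos^2\varphi}{\cos^2\psi}=\frac1{1-q+qe^{2h/n}},\qquad
\xi=\frac{\mu(\varphi)-\mu_0}{\mu_0\cos^2\psi},\qquad\text{so that}\qquad
\frac{\mathrm d\xi}{\mathrm dh}=e^h\gamma^{n/2+1}.
\]
For the cap $S(\varphi)$ we have $a=1+\eta^{-1}\int_0^h\gamma^{n/2}\intd\xi$ and
$b=1-\kappa\xi/\eta$. With $\Psi_n=\int_0^h(1-\gamma^{n/2})\intd\xi\ge0$ this gives
\[
L=1+\alpha\xi-\frac{\Psi_n}{\eta(1+\kappa)}\le\tilde L:=1+\alpha\xi-\frac{\Psi_n}{2-\alpha}.
\]
Here we used $2-\alpha-\eta(1+\kappa)=(1-\eta)(2-\alpha-\alpha\eta)\ge0$. The function $\tilde L$
is concave in $\xi$.

To bound $Z$ from below we use the ellipsoid \eqref{eq_ellipsoid}. Let $s=h/n$. At angle $\varphi$
we have
\[
g\theta+\frac{\beta Q}{\cos\varphi}e_\varphi
=\Bigl(p+AX+\frac{A(1-X^2)}R(e^sQ-1)\Bigr)\theta+\beta Q\,\theta^\perp ,
\]
and this vector lies on the boundary of the ellipsoid exactly when
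\[
\frac{2X}R(e^sQ-1)+\frac{1-X^2}{R^2}(e^sQ-1)^2+Q^2-1=0 .
\]
The coefficients $X/R$ and $(1-X^2)/R^2$ lie in $[-1/10,1]$ and $[0,1]$. At $(s,Q)=(0,1)$ the
derivative in $Q$ is $2(1+X/R)\ge1$. By the implicit function theorem and compactness, there is a
solution $Q(s)$ with $Q(0)=1$ and $Q'(0)=-\tau$ on an interval about $0$ of absolute length, with an
absolute bound on its $C^2$ norm. On that interval
\[
Z\ge\tilde Z:=Q(h/n)\,e^{(n-1)h/n}\gamma^{n/2}.
\]
At $h=0$ both $\tilde Z$ and $\tilde L$ have value $1$ and derivative $\alpha$.

Let
\[
\Psi(h)=\int_0^h(1-e^{-qr})e^{(1-q)r}\intd r,\qquad L_\infty(h)=e^{(1-q)h}-\frac{\Psi(h)}{1+q}.
\]
On any fixed bounded interval of $h$, the $C^2$ norm of $\gamma^{n/2}-e^{-qh}$ is $O(1/n)$. Hence
so are the $C^2$ norms of $\tilde Z-e^{(1-q)h}$ and $\tilde L-L_\infty$, uniformly in all
parameters.

For each $q\in[1/100,1]$ we have $L_\infty(h)<0$ when $|h|$ is large. For $q=1$ this holds because
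$\Psi\to\infty$ in both directions. For $q<1$ and $h\to\infty$ it holds because
$e^{-(1-q)h}L_\infty(h)\to1-1/(1-q^2)$. For $q<1$ and $h\to-\infty$ it holds because
$e^{(1-q)h}\to0$ while $\Psi$ is positive and grows. Moreover $L_\infty$ is concave in the variable
$\int_0^he^{(1-q)r}\intd r$ and $L_\infty(0)=1$, so once it is negative it stays negative further
out. By compactness in $q$ there is an absolute $h_0$ such that $L_\infty(\pm h_0)$ is bounded
above by a negative absolute constant.

For $n$ large it follows that $\tilde L(\pm h_0)<0$. By concavity, $L\le\tilde L<0\le Z$ for
$|h|\ge h_0$. For $|h|\le h_0$ we have $\Psi(h)\ge h^2/C$. The function
$\tilde Z-\tilde L-\Psi/(1+q)$ vanishes at $0$ together with its derivative, and its second
derivative is $O(1/n)$. Hence $\tilde Z\ge\tilde L$ for $|h|\le h_0$ and $n$ large.
\end{proof}

\subsection{Narrow caps}

Now let $t_0<1/10$. Here the criterion of Lemma~\ref{lem_radial} can fail, and we will also need
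the isoperimetric inequality on $S$.

The function $N$ is convex, so it lies above its tangent at $X\cos\psi$, which has slope $X/R^2$.
Thus $W_\theta$ contains the round ball with center $\tilde p\,\theta$, where $\tilde p=p+AX/R^2$,
and radius $A(1-X^2/R^2)\cos\psi=\beta/(Rt_0)$. By \eqref{eq_normal} and \eqref{eq_V0} we have
$V_0-\tilde p\,\theta=\beta\nu_{E_0}/(Rt_0)$, so $V_0$ lies on the boundary of this ball. Put
\[
\beta_0=\frac\beta{\cos\psi},\qquad j=\frac XR\cos^2\psi-t_0^2\in(-1/9,1).
\]
Then $g-\tilde p=\beta_0j/t_0$. For $T$ tangent to $S$ at angle $\varphi$, the vector
$g\theta+\beta_0T$ therefore lies in the ball exactly when
\[
|T|^2+\frac{2jt}{t_0}\,T\cdot e_\varphi\le1+2j .
\]
The constant on the right is fixed by the equality at $t=t_0$, $T=e_\varphi$. For $|t|<1$ define
\[
f(t)=\sqrt{1+2j+\frac{j^2t^2}{t_0^2}}-\frac{jt}{t_0},\qquad H(t)=(1-t^2)^{\frac{3-n}2}f(t).
\]
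We have shown that, in the tangent space of $S$,
\begin{equation}\label{eq_disc}
\beta_0^{-1}\cos^{3-n}\varphi\;\T_X\text{ contains the ball with diameter }
[-H(-t)e_\varphi,\,H(t)e_\varphi].
\end{equation}
Note that $f(t_0)=1$ and $t_0f'(t_0)=-j/(1+j)$. The function $f$ is convex, and it has the form
$f(0)\exp(-\arsinh(ct))$ with $c\in\R$. Hence $|tf'|\le f$, and $(\log f)''\ge0$ wherever
$tf'\le0$. In particular $H(t)$ and $H(-t)$ both increase on $[1/2,1)$.

For $\varphi\le\pi/6$ define $I$ and $v$ by
\[
I(m(\varphi))=\varsigma^{n-1},\qquad v(t)=\frac{m(\varphi)}{\varsigma^{n-1}},
\]
and extend $v$ to an odd function on $[-1/2,1/2]$.

\begin{lem}\label{lem_convex}
We have $1/(2n)\le v'\le C/n$. For $n$ large, $H$ is a convex function of $v$ on $|t|\le1/2$, the
function $I$ is concave, and $I(m)/m$ is decreasing and convex in $m$.
\end{lem}

\begin{proof}
In the variable $\varsigma=t\sqrt{1-t^2}$ we have
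$\intd m(\varphi)=D(\varsigma)\varsigma^{n-1}\intd\varsigma$, where
\[
D(\varsigma)=\frac{\cos^2\varphi}{\cos2\varphi}=\frac{1+(1-4\varsigma^2)^{-1/2}}2 .
\]
So $v=\varsigma\int_0^1D(\varsigma r)r^{n-1}\intd r$. The function $D$ is an even power series with
nonnegative coefficients and $D(0)=1$, and $|\varsigma|\le\sqrt3/4<1/2$. Hence
$1/n\le v_\varsigma\le C/n$ and $|v_{\varsigma\varsigma}|\le C|\varsigma|/n$. The map
$t\mapsto\varsigma$ is odd and smooth with derivative in $[1/2,1]$. This gives the bounds for $v'$,
and also $|v''|\le C|t|v'$.

For the convexity of $H$ in $v$ it therefore suffices that $H''\ge C|tH'|$. Put
$\ell=(n-3)t/(1-t^2)$, so that $H'/H=\ell+f'/f$ and $\ell'\ge n-3$. Where $tf'\le0$ we have
$H''/H\ge(H'/H)^2+n-3$. Where $tf'>0$ we have $H''/H\ge\ell^2+n-3$ and $|tH'/H|\le1+|\ell|$. In
both cases the required inequality holds for $n$ large.

The derivative $I'=(n-1)/(\varsigma D)$ decreases. The derivative of $I(m)/m=1/v$ in $m$ is
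$-v_\varsigma/(v^2D\varsigma^{n-1})$. It is negative, and the logarithmic derivative of its modulus
in $\varsigma$ is at most $C\varsigma-(n-1)/\varsigma<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro_slice} for $t_0<1/10$]
By Lemma~\ref{lem_convex} there is $c_0\in\R$ such that, with $c_1=H'(t_0)/v'(t_0)$,
\begin{equation}\label{eq_tangent}
H(t)\ge c_0+c_1v(t)\quad\text{for }|t|\le1/2,\qquad\text{with equality at }t_0 .
\end{equation}
We have $\Pi_0=\beta_0H(t_0)I(m_0)$. Define
\[
\Phi(m)=\frac{c_0I(m)+c_1m}{H(t_0)I(m_0)} .
\]
At $\varphi=\psi$ the function $\Phi(m(\varphi))$ agrees to first order with a constant multiple of
$H(t)\varsigma^{n-1}=f(t)t^{n-1}(1-t^2)$. Since $1+j=(1+X/R)\cos^2\psi$, the logarithmic derivative
of the latter with respect to $\log\tan\varphi$ at $\psi$ is
\[
\Bigl(n-1-\frac j{1+j}\Bigr)\cos^2\psi-2t_0^2=n\alpha .
\]
The derivative of $m(\varphi)$ in the same variable is $n\Delta/\eta$ there. Hence
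\begin{equation}\label{eq_Phi}
\Phi(m_0)=1,\qquad\Delta\,\Phi'(m_0)=\eta\alpha=1-\kappa .
\end{equation}
Put $\varepsilon_n=0.88^n$, so that $\cos^n(\pi/6)\le\varepsilon_n\cos^n\psi$.

\medskip\noindent\emph{Case 1: $c_0\le0$.}
Then $\Phi$ is convex. For caps with $\varphi\le\pi/6$, we get from \eqref{eq_disc},
\eqref{eq_tangent}, \eqref{eq_Phi} and \eqref{eq_excess} that
\[
Z(\varphi)\ge\Phi(m(\varphi))\ge1+(1-\kappa)(a-1)\ge L(\varphi).
\]
Let $\Theta=\mu(\pi/6)/\mu_0\ge5^n$. As $v(1/2)\le C/n$, we have
$m(\pi/6)\le C\mu(\pi/6)\cos^n(\pi/6)$. By \eqref{eq_kappa}, the cap $S(\pi/6)$ therefore has
$a\le C\varepsilon_n\Theta(1+K)$, while $b=1+K-K\Theta$. Thus
\[
\frac{a+\kappa b}{1+K}\le C\varepsilon_n\Theta+2-\frac\Theta{2n(2n+1)}<0
\]
for $n$ large. By concavity $L<0$ on $[\pi/6,\pi/2)$, and Lemma~\ref{lem_radial} applies.

\medskip\noindent\emph{Case 2: $c_0>0$.}
Let $F$ have $a,b>0$. The function $H$ has a positive infimum, so by \eqref{eq_disc} we may assume
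that $F$ has finite perimeter. From $b>0$ we get $\mu(F)\le(2n+1)\mu_0\le\mu(\pi/6)$. The densities
$\mathrm d\sigma/\mathrm d\mu$ and $\mathrm dm/\mathrm d\sigma$ decrease in $\varphi$. It follows
that $\sigma(F)\le\sigma(S(\pi/6))$, and that $F$ has at least the area of the cap $S(\varphi)$
with $m(\varphi)=m(F)$. Since $S(\pi/6)$ is smaller than the hemisphere $S(\pi/4)$, the spherical
isoperimetric inequality gives
\[
\Hm^{n-1}(\partial^*F)\ge n\omega_n\,I(m(F)).
\]

Let $Y=v(\min\{t,1/2\})\,e_\varphi$. Use \eqref{eq_tangent} at $\pm t$, and the monotonicity of
$H(\pm t)$ for $t\ge1/2$. They show that the ball in \eqref{eq_disc} contains the ball with center
$c_1Y$ and radius $c_0$. The field $Y$ is bounded and locally Lipschitz on $S$, and its divergence,
computed below, is integrable. So the Gauss--Green theorem applies, and
\begin{equation}\label{eq_isodiv}
\Pi_X(F)/\beta_0\ge c_0I(m(F))+c_1\int_F\dv Y\intd\sigma .
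\end{equation}
For $\varphi<\pi/6$ we have $\dv Y=\cos^2\varphi$. For $\varphi>\pi/6$ we have
$\dv Y=2(n-1)v(1/2)\cot2\varphi$, and there
\begin{equation}\label{eq_divfar}
0\le\cos^2\varphi-\dv Y\le C/\cos\varphi .
\end{equation}
Indeed, the first inequality holds at $\pi/6$ because $v'>0$, and it persists because
$\cot2\varphi/\cos^2\varphi=(1-\tan^4\varphi)/(2\tan\varphi)$ decreases.

Put $\delta=1-\eta\cos^2\psi\in(0,1)$. We claim that for $n$ large
\begin{equation}\label{eq_zPhi}
z\ge\Phi(m(F))-\delta\ex/12 .
\end{equation}
If $c_1\le0$, this follows at once from \eqref{eq_isodiv} and \eqref{eq_divfar}. Let $c_1>0$, and
let $F'=F\setminus S(\pi/6)$. By Lemma~\ref{lem_eta} we have $\delta\ge\max\{t_0^2,-X/R\}$, and so
$-j\le2\delta$. Using $v(t_0)\le Ct_0v'(t_0)$ and $m_0\ge\mu_0\cos^n\psi$ we obtain
\[
\frac{c_1}{H(t_0)I(m_0)}\le\frac C{m_0}\,\frac{t_0H'(t_0)}{H(t_0)}
=\frac C{m_0}\Bigl((n-3)\tan^2\psi-\frac j{1+j}\Bigr)\le\frac{Cn\delta}{\mu_0\cos^n\psi}.
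\]
On $F'$ we have $\intd\sigma/\cos\varphi\le C\cos^n(\pi/6)\intd\mu$. Hence
$z\ge\Phi(m(F))-Cn\delta\varepsilon_n\,\mu(F')/\mu_0$. On the other hand, \eqref{eq_excess} and
\eqref{eq_kappa} give $\ex\ge\mu(F')/(4n\mu_0)$. Since $n^2\varepsilon_n\to0$, this proves
\eqref{eq_zPhi}.

Let $U=u_0/m_0=1-\Delta/m_0\ge\delta$. Then $m(F)/m_0=1+(1-U)(a-1)$. By Lemma~\ref{lem_convex} and
$c_0>0$, the quantity $m_0\Phi(m)/m$ is a decreasing convex function of $a=(m-u_0)/\Delta$. By
\eqref{eq_Phi} it has value $1$ and derivative $U-\kappa$ at $a=1$. So $\kappa\ge U$, and
\begin{align*}
\Phi(m(F))&\ge\bigl(1+(1-U)(a-1)\bigr)\bigl(1-(\kappa-U)(a-1)\bigr)\\
&=a\bigl(1-\kappa(a-1)\bigr)+U(1+\kappa-U)(a-1)^2\\
&\ge ab+a\ex+\delta(a-1)^2 .
\end{align*}
If $a\ge1/2$, then $a\ex\ge\delta\ex/12$. If $a<1/2$, then $\delta(a-1)^2\ge\delta/4\ge\delta\ex/12$,
because $\ex\le1+\kappa\le3$. In both cases \eqref{eq_zPhi} gives $z\ge ab$.
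\end{proof}

\section{The extremal sets and the size of the constant}

\begin{pro}\label{pro_unique}
Let $d\ge d_0$, $0<\Per(E)<\infty$ and $\var\M\ind E=C_d^*\Per(E)$. Then $E$ is a ball up to a null
set.
\end{pro}

\begin{proof}
Either $E$ or its complement has finite measure. In the second case $\M\ind E\equiv1$, so we must
have $0<|E|<\infty$. By Proposition~\ref{pro_sharp} and the coarea formula,
$\Per(\{\M\ind E>\lambda\})=R_\lambda^n\Per(E)$ for almost every $\lambda$. We let $\lambda\to0$
through such values, keeping a radius $\varrho$ fixed.

Define $r$ by $\lambda\omega_dr^d=|E|$. All balls in which $E$ has density greater than $\lambda$
have radius less than $r$. Let $\B_1$ consist of those that meet $B(0,\varrho)$, and $\B_2$ of the
others. For small $\lambda$ we have $B(0,r/2)\in\B_1$.

Take a finite subset of $\B_1$ that contains $B(0,r/2)$, and let $x$ be a boundary point of its
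union. Then $r/2\le|x|\le2r+\varrho$. Moreover $x\in\partial B$ for a ball $B\in\B_1$, which
contains some $y$ with $|y|<\varrho$. As $(x-y)\cdot\nu_B(x)\ge|x-y|^2/(2r)$, we get
\[
\frac{x\cdot\nu_B(x)}{|x|^d}\ge(1-o(1))(2r)^{-n},
\]
uniformly in $x$ and in the finite subset. The flux of $x/|x|^d$ out of the union is $d\omega_d$.
By lower semicontinuity, $\Per(\bigcup\B_1)\le(1+o(1))\,d\omega_d(2r)^n$.

Apply Proposition~\ref{pro_all} to $E'=E\setminus B(0,\varrho)$ and $\B_2$, and add the two
bounds. This gives
\[
R_\lambda^n\Per(E)\le2^n\lambda^{-n/d}\Bigl((1+o(1))\,d\omega_d^{1/d}|E|^{n/d}+\Per(E')\Bigr).
\]
Since $R_\lambda\ge2\lambda^{-1/d}-1$, we conclude
$\Per(E)\le d\omega_d^{1/d}|E|^{n/d}+\Per(E')$. Because $|E|$ and $\Per(E)$ are finite,
$\Per(E')\to0$ along a suitable sequence $\varrho\to\infty$. So $E$ gives equality in the
isoperimetric inequality.
\end{proof}

\begin{pro}\label{pro_size}
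There is an absolute constant $C$ with $\sqrt d\,2^d/C\le C_d^*\le C\sqrt d\,2^d$ for all $d\ge3$.
\end{pro}

\begin{proof}
We have $C_d^*=1+n\int_1^\infty R^{n-1}\Lambda(R)\intd R$. The ball with diameter
$[-e_1/R,Re_1]$ contains half of $B(0,1)$. Thus
\[
\Lambda(R)\ge\frac12\Bigl(\frac2{R+1/R}\Bigr)^d\ge\frac12\Bigl(\frac2R\Bigr)^de^{-d/R^2},
\]
and integration over $R\ge\sqrt d$ gives the lower bound.

For the upper bound we use $\Lambda\le1$ on $[1,2]$. On $[2\sqrt n,\infty)$ we use
$\Lambda(R)\le(2/R)^d$, which is Proposition~\ref{pro_all} for a ball. In between we use
\eqref{eq_lambda}, which holds for all $d\ge3$. By \eqref{eq_psi} we have $\sin\psi\le1/R$. Also
$m(\varphi)\le3\varsigma^n/(2n)$ for $\varphi\le\pi/6$, and
$m(S)=2^{-n}\int_0^{\pi/2}\sin^{n-1}\varphi\intd\varphi\ge2^{-n}/(C\sqrt n)$. So for $R\ge2$,
\[
\Lambda(R)\le\frac{m(\arcsin(1/R))}{m(S)}\le\frac C{\sqrt n}\Bigl(\frac2R\Bigr)^ne^{-n/(2R^2)} .
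\]
Each of the three ranges contributes at most $C\sqrt d\,2^d$.
\end{proof}

\begin{rem}
For a bounded measurable function $f$ on $\Omega$ and $\lambda\in(0,1)$, consider the quantile
maximal function $\M^\lambda_\Omega f(x)=\sup\{s:\M_\Omega\ind{\{f>s\}}(x)>\lambda\}$. For
$\lambda=1/2$ this is the uncentered median maximal function. We have
$\{\M^\lambda_\Omega f>s\}=\{\M_\Omega\ind{\{f>s\}}>\lambda\}$. So for $d\ge d_0$,
Proposition~\ref{pro_sharp} and the coarea formula give the sharp bound
$\var_\Omega\M^\lambda_\Omega f\le R_\lambda^{d-1}\var_\Omega f$.
\end{rem}

\end{document}
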